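# A short proof of the leading relativistic correction to the Dirac–Fock energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved that the Dirac–Fock and Hartree–Fock ground-state energies differ by $O(c^{-2})$, and identified the coefficient of $c^{-2}$ for regular nuclear potentials. We give one short proof of both results. It uses Hardy's inequality, the spectral theorem and Banach's fixed point theorem. It needs no regularity of the nuclear charge distribution, so the expansion also holds for point nuclei.

## 1. Introduction

### The models

Let $\mu\ge0$ be a measure on $\mathbb R^3$ of finite mass $z$, let $V=\mu*|x|^{-1}$, and fix $0<q\le z$. Put $p=-i\nabla$ and $L=\sigma\cdot p$, so that $L^2=p^2$. We write four-spinors as $u=(f,g)$ and identify a two-spinor $f$ with $(f,0)$. The free Dirac operator $D$, with speed of light $c$, is given by
$$(D-c^2)(f,g)=(cLg,\ cLf-2c^2g),\qquad D^2=c^4+c^2p^2 .$$
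For a density matrix $\gamma$ with density $\rho_\gamma$, set
$$W_\gamma u(x)=(\rho_\gamma*|\cdot|^{-1})(x)\,u(x)-\int\frac{\gamma(x,y)u(y)}{|x-y|}\,dy,$$
$$D_\gamma=D-V+W_\gamma,\qquad h_\gamma=\tfrac12p^2-V+W_\gamma,\qquad P_\gamma=\mathbf 1_{(0,\infty)}(D_\gamma).$$
The Dirac–Fock (DF) and Hartree–Fock (HF) functionals are
$$\mathcal E_c(\gamma)=\operatorname{Tr}\,(D-c^2-V+\tfrac12W_\gamma)\gamma,\qquad 
\mathcal E(\gamma)=\operatorname{Tr}\,(\tfrac12p^2-V+\tfrac12W_\gamma)\gamma,$$
with traces taken in the sense of quadratic forms.

A *state* is an operator with $0\le\gamma\le1$ and $\operatorname{Tr}\gamma\le q$. An *HF state* is a state on $L^2(\mathbb R^3;\mathbb C^2)$ with $\operatorname{Tr}p^2\gamma<\infty$. An *admissible state* is a state on $L^2(\mathbb R^3;\mathbb C^4)$ with $\operatorname{Tr}|p|\gamma<\infty$ and $\gamma=P_\gamma\gamma P_\gamma$. The ground-state energies are
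$$E^{\rm HF}=\inf_{\text{HF states}}\mathcal E,\qquad E_c=\inf_{\text{admissible states}}\mathcal E_c .$$

This definition of $E_c$ is due to Séré [11]. For integer $q$ there is an earlier definition, due to Esteban and Séré [3]. Their energy $e_c$ is the least value of $\mathcal E_c(\gamma)$ over $\gamma=\sum_{j=1}^q|u_j\rangle\langle u_j|$, where the $u_j$ are orthonormal and solve the DF equations $D_\gamma u_j=\varepsilon_ju_j$ with $0<\varepsilon_j<c^2$.

Let $\mathcal G$ be the set of HF minimizers. The following facts are classical [1, 6, 7, 8], and Meng's proof also takes them as input. The appendix recalls their proof for general $\mu$ and real $q$.

**(HF1)** Every $\gamma\in\mathcal G$ is a finite sum $\sum_{j=1}^m|\varphi_j\rangle\langle\varphi_j|$, where the $\varphi_j\in H^2$ are nonzero and orthogonal, $\sum_j\|\varphi_j\|^2=q$, and $h_\gamma\varphi_j=\lambda_j\varphi_j$. We call $\Phi=(\varphi_1,\dots,\varphi_m,0,0,\dots)$ a *ground family*.

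**(HF2)** Every minimizing sequence has a subsequence of the form $\gamma_n=\sum_{j\ge1}|f_{n,j}\rangle\langle f_{n,j}|$, with $\sum_j\|f_{n,j}-\varphi_j\|_{H^1}^2\to0$ for some ground family $\Phi$.

**(HF3)** If $q$ is an integer, then $m=q$, the $\varphi_j$ are orthonormal, and
$$\max_j\lambda_j<\lambda_+:=\inf\operatorname{spec}\big(h_\gamma|_{\ker\gamma}\big)\le0 .$$

For a ground family define
$$
\begin{aligned}
4B(\Phi)={}&\sum_j\big\langle L\varphi_j,(-V+\rho_\gamma*|\cdot|^{-1}-\lambda_j)L\varphi_j\big\rangle\\
&-\sum_{j,k}\iint\frac{\varphi_j(x)^*\varphi_k(x)\;(L\varphi_k)(y)^*(L\varphi_j)(y)}{|x-y|}\,dx\,dy .
\end{aligned}\tag{1}
$$
This depends only on $\gamma\in\mathcal G$. The quantity $c^{-2}B$ is the functional $\mathcal E_c^{(2)}$ of [10].

### Previous results

For linear Dirac operators, the expansion of eigenvalues in $c^{-2}$ is classical [12, Ch. 6]. For the DF model, the first correction was derived formally in quantum chemistry [5]. Esteban and Séré [3] proved that DF ground states converge to HF ground states.

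The best known result is that of Meng [10, Theorems 3.7 and 3.13]. He proved:

* $|E_c-E^{\rm HF}|=O(c^{-2})$ for $c$ above an explicit threshold, which is at least $4(q+z)$.
* If $q$ is an integer and $\|(\nabla V)u\|\le C\|(1-\Delta)u\|$, then for large $c$
$$e_c=E_c=E^{\rm HF}+c^{-2}\inf_{\mathcal G}B+o(c^{-2}).$$

The assumption on $\nabla V$ excludes point nuclei. The equality $e_c=E_c$ was obtained earlier for $q<z$ in [9]. I know of no other proof of Meng's theorems. Chen, Guo and Zeng [2] obtain all-order expansions for a different, one-particle model, using uniqueness and nondegeneracy of the limiting ground state. These properties are not available here.

### Results

**Theorem 1.** *For every $\mu$ and every real $q\in(0,z]$, the functional $B$ attains its minimum on $\mathcal G$, and*
$$E_c=E^{\rm HF}+c^{-2}\min_{\mathcal G}B+o(c^{-2})\qquad(c\to\infty).$$
*Moreover, there is a constant $C$ such that $|E_c-E^{\rm HF}|\le Cc^{-2}$ for all $c\ge4(q+z)$.*

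**Theorem 2.** *Let $q\le z$ be an integer and let $c$ be large. Then every minimizer for $E_c$ is a rank-$q$ projection of the form $\gamma=\mathbf 1_{(0,\nu]}(D_\gamma)$ with $\nu<c^2$. Consequently $e_c=E_c$.*

Together these contain both of Meng's statements. The expansion is new for point nuclei and for non-integer $q$, but the main contribution is the proof.

The proof in [10] projects onto the free positive spectral subspace and estimates the resulting errors block by block. It then applies Séré's nonlinear retraction, using error estimates from [9] and commutator expansions. It also needs higher regularity of the orbitals and two expansions of overlap matrices. We replace these steps by three observations.

1. One comparison lemma gives the coefficient $B$ in both the upper and the lower bound. The HF Lagrangian is stationary, so overlap matrices never have to be expanded.
2. An admissible trial state is the fixed point of the contraction $U\mapsto P_U\Psi$, where $\Psi$ is a *fixed* family of approximate eigenfunctions. The spectral theorem bounds its distance from $\Psi$.
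3. Cutting off the high energies of an admissible state lowers its energy. What remains is mapped isometrically to an HF state.

The proof of Theorem 1 uses no earlier result on the DF model. Theorem 2 uses Séré's existence theorem, as [10] does.

Several ingredients have a history. The ansatz $g=Lf/2c$ is the kinetic balance of quantum chemistry, also used in [10]. Our contraction is a variant of Séré's iteration $\gamma\mapsto P_\gamma\gamma P_\gamma$, and a different contraction appears in [4]. Lemma 5 adapts eigenfunction estimates from [3, 10], and its isometry is Löwdin's symmetric orthogonalization.

## 2. Preliminaries

Constants may depend on $q$, $\mu$ and a fixed ground family. They never depend on $c$ or on the admissible state under consideration. Unless stated otherwise, $c$ is large.

A *family* $U=(u_j)_{j\ge1}$ of spinors is treated as one $\ell^2$-valued function. Thus $|U(x)|^2=\sum_j|u_j(x)|^2$, norms and inner products are summed over $j$, and operators act on each member. We put $\gamma_U=\sum_j|u_j\rangle\langle u_j|$ and write $W_U$, $D_U$, $P_U$, $\mathcal E_c(U)$, and so on. No orthogonality is assumed. Define
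$$I(U,U')=\sum_{j,k}\iint\frac{|u_j(x)|^2|u_k'(y)|^2-u_j(x)^*u_k(x)\;u_k'(y)^*u_j'(y)}{|x-y|}\,dx\,dy .$$
Then $I$ is real and symmetric, and $\operatorname{Tr}W_U\gamma_U=I(U,U)$.

**Coulomb estimates.** Hardy's inequality $|x|^{-2}\le4p^2$ gives $\|VU\|\le2z\|\nabla U\|$ and
$$\iint\frac{|U_1(x)||U_2(x)|\,|U_3(y)||U_4(y)|}{|x-y|}\,dx\,dy\le2\|\nabla U_1\|\,\|U_2\|\,\|U_3\|\,\|U_4\| .\tag{2}$$
By symmetry, the gradient may be placed on any of the four factors. By Cauchy–Schwarz in the indices, (2) bounds every direct and exchange integral. Hence, with $\kappa=2z+4q$,
$$\|(W_\gamma-V)u\|\le\kappa\|\nabla u\|\qquad(\gamma\ge0,\ \operatorname{Tr}\gamma\le q),\tag{3}$$
$$\|W_U-W_{U'}\|\le4\big(\|\nabla U\|+\|\nabla U'\|\big)\|U-U'\| .\tag{4}$$
The same bounds show that $\mathcal E$ is a continuous real polynomial on families in $H^1$, and that:

**(C)** On bounded subsets of $H^1$, the quantities $\langle U,VU\rangle$ and $I(U,U')$ are continuous for the $L^2$ norm.

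Since the square root is operator monotone, Hardy's inequality also gives $|x|^{-1}\le2|p|$.

**The mean-field operator.** Let $\gamma\ge0$ and $\operatorname{Tr}\gamma\le q$. For $c>\kappa$, (3) shows that $D_\gamma$ is self-adjoint on $H^1$, with form domain $H^{1/2}$. It also gives
$$\|D_\gamma u\|^2\ge\|Du\|^2-2\kappa\|\nabla u\|\big(c^2\|u\|+c\|\nabla u\|\big).$$
Using $2\kappa\|u\|\|\nabla u\|\le2\kappa^2\|u\|^2+\frac12\|\nabla u\|^2$, we find for $c\ge8\kappa$ that
$$\|D_\gamma u\|^2\ \ge\ (c^4-2\kappa^2c^2)\|u\|^2+\tfrac14c^2\|\nabla u\|^2\ \ge\ \tfrac14\|Du\|^2 .\tag{5}$$
In particular, $|D_\gamma|\ge c^2-2\kappa^2\ge c^2/2$.

## 3. The comparison lemma

Completing the square gives, for $u=(f,g)\in H^1$,
$$\langle u,(D-c^2)u\rangle=\tfrac12\|Lf\|^2-\tfrac12\|Lf-2cg\|^2 .\tag{6}$$
Since $u_j^*u_k=f_j^*f_k+g_j^*g_k$, every family $U=(F,G)$ in $H^1$ therefore satisfies the exact identity
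$$\mathcal E_c(U)=\mathcal E(F)-\tfrac12\|LF-2cG\|^2-\langle G,VG\rangle+I(F,G)+\tfrac12I(G,G).\tag{7}$$

**Lemma 3.** *Let $\Phi$ be a ground family. Suppose that, along a sequence $c\to\infty$, the families $U=(F,G)$ and $\widetilde F$ satisfy*

* *(a) $\|G\|_{H^1}=O(c^{-1})$ and $\|LF-2cG\|=O(c^{-2})$;*
* *(b) $\widetilde F\to\Phi$ in $H^1$ and $\|\widetilde F-F\|_{H^1}=O(c^{-2})$;*
* *(c) $\|\widetilde f_j\|^2=\|u_j\|^2+o(c^{-2})$ for $j\le m$.*

*Then*
$$\mathcal E_c(U)=\mathcal E(\widetilde F)+c^{-2}B(\Phi)+o(c^{-2}).$$

*Proof.* The family $2cG$ is bounded in $H^1$ and tends to $L\Phi$ in $L^2$. By (7) and (C),
$$\mathcal E_c(U)=\mathcal E(F)+\frac1{4c^2}\Big(I(\Phi,L\Phi)-\langle L\Phi,VL\Phi\rangle\Big)+o(c^{-2}).$$

The Lagrangian $\mathcal L(F)=\mathcal E(F)-\sum_{j\le m}\lambda_j\|f_j\|^2$ is $C^1$ on $H^1$. The HF equations say that its derivative vanishes at $\Phi$. By (b) and the mean value theorem, $\mathcal L(F)-\mathcal L(\widetilde F)=o(c^{-2})$. By (c),
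$$\|\widetilde f_j\|^2-\|f_j\|^2=\|g_j\|^2+o(c^{-2})=\frac{\|L\varphi_j\|^2}{4c^2}+o(c^{-2}).$$
Therefore
$$\mathcal E(F)=\mathcal E(\widetilde F)-\frac1{4c^2}\sum_j\lambda_j\|L\varphi_j\|^2+o(c^{-2}).$$
The terms of order $c^{-2}$ add up to $c^{-2}B(\Phi)$, by (1). ∎

## 4. The upper bound

Fix any ground family $\Phi$. We prove that
$$E_c\le E^{\rm HF}+c^{-2}B(\Phi)+o(c^{-2}).\tag{8}$$

**Approximate eigenfunctions.** The Gram matrix of the spinors $(\varphi_j,L\varphi_j/2c)$, $j\le m$, differs from that of the $\varphi_j$ by $O(c^{-2})$. Gram–Schmidt and rescaling therefore give orthogonal spinors
$$\psi_j=(\varphi_j',\,L\varphi_j'/2c),\qquad\|\psi_j\|=\|\varphi_j\|,\qquad\|\varphi_j'-\varphi_j\|_{H^2}=O(c^{-2}).$$
Let $\Psi=(\psi_j)_{j\le m}$. Then $\gamma_\Psi$ is a state and $\|\Psi-\Phi\|_{H^1}=O(c^{-1})$.

We have $(D-c^2)\psi_j=\frac12p^2\varphi_j'$. Subtracting the HF equation gives, for any family $U$,
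$$(D_U-c^2-\lambda_j)\psi_j=\tfrac12p^2(\varphi_j'-\varphi_j)+(W_U-V-\lambda_j)(\psi_j-\varphi_j)+(W_U-W_\Phi)\varphi_j .$$
If $\|U\|^2\le q$ and $\|U-\Phi\|_{H^1}\le1$, then (3) and (4) yield
$$\|(D_U-c^2-\lambda_j)\psi_j\|\le C\big(c^{-1}+\|U-\Phi\|\big).\tag{9}$$

**The fixed point.** Let
$$\mathcal M=\big\{U=(u_1,\dots,u_m):\ \|U\|^2\le q,\ \ \|U-\Psi\|_{H^1}\le c^{-1}\big\}.$$
This set contains $\Psi$ and is closed in $L^2$. We show that $U\mapsto P_U\Psi$ is a contraction of $\mathcal M$ for the $L^2$ distance.

Let $U\in\mathcal M$. For $t\le0$ we have $|t|\le|t-c^2-\lambda_j|$. So (5), the spectral theorem and (9) give
$$\|D(1-P_U)\psi_j\|\le2\|D_U(1-P_U)\psi_j\|\le2\|(D_U-c^2-\lambda_j)\psi_j\|\le Cc^{-1}.$$
As $D^2=c^4+c^2p^2$, it follows that
$$\|(1-P_U)\Psi\|\le Cc^{-3},\qquad\|\nabla(1-P_U)\Psi\|\le Cc^{-2}.\tag{10}$$
Also $\|P_U\Psi\|^2\le q$. Hence $P_U\Psi\in\mathcal M$.

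For $U,U'\in\mathcal M$, the standard resolvent formula reads
$$P_U-P_{U'}=\frac1{2\pi}\int_{\mathbb R}(D_U+it)^{-1}(W_{U'}-W_U)(D_{U'}+it)^{-1}\,dt .$$
Each resolvent has norm at most $(t^2+c^4/4)^{-1/2}$. Thus, by (4),
$$\|P_U-P_{U'}\|\le c^{-2}\|W_U-W_{U'}\|\le Cc^{-2}\|U-U'\| .$$
Banach's theorem now gives $U\in\mathcal M$ with $U=P_U\Psi$. The state $\gamma_U=P_U\gamma_\Psi P_U$ is admissible.

**Its energy.** Take $\widetilde F=\Phi$ in Lemma 3. The family $\Psi$ satisfies (a)–(c) by construction. By (10), so does $U=\Psi-(1-P_U)\Psi$. Hence
$$\mathcal E_c(U)=E^{\rm HF}+c^{-2}B(\Phi)+o(c^{-2}),$$
which proves (8).

## 5. The lower bound

Put $K=(12\kappa)^2$ and assume $c^2\ge K$. For an admissible state $\gamma$, set
$$A=D_\gamma-c^2,\qquad Q=\mathbf 1_{(0,\,c^2+K]}(D_\gamma),\qquad\tau=\operatorname{Tr}(1-Q)\gamma .$$
Inequality (5) says that $p^2\le\omega(D_\gamma)^2$, where
$$\omega(t)=2\big(2\kappa^2+(t^2-c^4)/c^2\big)^{1/2}.$$
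Hence also $|p|\le\omega(D_\gamma)$. The function $\omega$ is increasing on the positive spectrum, and for $s\ge K$,
$$\omega(c^2+s)^2=4\big(2\kappa^2+2s+s^2/c^2\big)\le16s^2/K .$$
Consequently
$$\|\nabla u\|\le4\sqrt K\,\|u\|\quad\text{on }\operatorname{Ran}Q,\qquad
\langle u,|p|u\rangle\le\frac4{\sqrt K}\langle u,Au\rangle\quad\text{on }\operatorname{Ran}(P_\gamma-Q).\tag{11}$$

**Lemma 4.** *For every admissible state, $\mathcal E_c(\gamma)\ge\mathcal E_c(Q\gamma Q)+\frac12K\tau$.*

*Proof.* Write $\gamma=\gamma_X$ and $X=U+Z$ with $U=QX$, so that $Q\gamma Q=\gamma_U$. By admissibility, the members of $Z$ lie in $\operatorname{Ran}(P_\gamma-Q)$. Thus
$$a:=\langle Z,AZ\rangle\ge K\|Z\|^2=K\tau .$$
Let $\delta=\gamma-\gamma_U$. Since $\mathcal E_c$ is quadratic in $\gamma$ and $Q$ commutes with $A$,
$$\mathcal E_c(\gamma)-\mathcal E_c(\gamma_U)=\operatorname{Tr}A\delta-\tfrac12\operatorname{Tr}W_\delta\delta=a-\tfrac12\operatorname{Tr}W_\delta\delta .$$

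We have $|\rho_\delta|\le2|U||Z|+|Z|^2$, so $\|\rho_\delta\|_{L^1}\le3\sqrt q\,\|Z\|$. By Hardy's inequality and (11),
$$\big\||\rho_\delta|*|\cdot|^{-1}\big\|_{L^\infty}\le4\|\nabla U\|\|Z\|+2\langle Z,|p|Z\rangle\le16\sqrt{qK}\,\|Z\|+\frac{8a}{\sqrt K}.$$
The exchange part of $\operatorname{Tr}W_\delta\delta$ is $-\iint|\delta(x,y)|^2|x-y|^{-1}\le0$. Using $\|Z\|\le\sqrt q$, we get
$$\tfrac12\operatorname{Tr}W_\delta\delta\le24q\sqrt K\,\|Z\|^2+\frac{12qa}{\sqrt K}\le\frac{36q}{\sqrt K}\,a\le\frac a2,$$
because $\sqrt K=12\kappa\ge72q$. ∎

**Lemma 5.** *There is a linear isometry $J:\operatorname{Ran}Q\to L^2(\mathbb R^3;\mathbb C^2)$ such that every $u=(f,g)\in\operatorname{Ran}Q$ satisfies*
$$\|g\|_{H^1}\le\frac Cc\|u\|,\qquad\|Lf-2cg\|\le\frac Cc\Big(\frac1c+\sqrt\tau\Big)\|u\|,\qquad\|Ju-f\|_{H^1}\le\frac C{c^2}\|u\| .$$

*Proof.* By (5), $A$ maps $\operatorname{Ran}Q$ into itself with norm at most $K$. Let $\|u\|=1$ and consider the identity
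$$\big(cLg,\ c(Lf-2cg)\big)=Au+Vu-W_\gamma u .\tag{12}$$
The right side is bounded in $L^2$, by (3) and (11). So $\|\nabla g\|$ and $\|Lf-2cg\|$ are $O(c^{-1})$. Since $\|Lf\|\le C$, the first estimate follows.

Now consider only the lower component of the right side of (12). The first estimate, applied to $Au$, shows that the lower component of $Au$ is $O(c^{-1})$. The terms $Vg$ and $(\rho_\gamma*|\cdot|^{-1})g$ are $O(c^{-1})$ by Hardy's inequality. Let $X=U+Z$ be as in Lemma 4, and let $X^{\rm low}$ denote its lower component. By (2), the lower component of the exchange term has norm at most $2\|X^{\rm low}\|\|X\|\|\nabla u\|$, and
$$\|X^{\rm low}\|\le\|U^{\rm low}\|+\|Z\|\le Cc^{-1}+\sqrt\tau .$$
This proves the second estimate.

Finally, define $T:\operatorname{Ran}Q\to L^2(\mathbb R^3;\mathbb C^2)$ by $Tu=f$. The first estimate gives $0\le1-T^*T\le Cc^{-2}$. So $J=T(T^*T)^{-1/2}$ is an isometry, and $Ju-f=Tv$ with
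$$v=\big((T^*T)^{-1/2}-1\big)u\in\operatorname{Ran}Q .$$
By (11), $\|Tv\|_{H^1}\le C\|v\|\le Cc^{-2}$. ∎

**Proof of Theorem 1.** Let $\gamma$ be admissible. Then $\widetilde\gamma=JQ\gamma QJ^*$ is an HF state. Write $Q\gamma Q=\gamma_U$ with $U=(F,G)$. By (11), $U$ is bounded in $H^1$. Identity (7) and Lemma 5, with $\tau\le q$, give
$$\mathcal E_c(U)=\mathcal E(F)+O(c^{-2})=\mathcal E(JU)+O(c^{-2}).$$
Together with Lemma 4, this shows that
$$\mathcal E_c(\gamma)\ge\mathcal E(\widetilde\gamma)+\tfrac12K\tau-Cc^{-2}.\tag{13}$$
In particular $E_c\ge E^{\rm HF}-Cc^{-2}$.

Now take any sequence $c\to\infty$, and admissible states $\gamma=\gamma_c$ with $\mathcal E_c(\gamma)\le E_c+c^{-3}$. By (8) and (13), $\tau=O(c^{-2})$ and $\widetilde\gamma$ is an HF minimizing sequence. By (HF2), along a subsequence,
$$\widetilde\gamma=\gamma_{\widetilde F},\qquad\widetilde F\to\Phi\ \text{ in }H^1,$$
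for some ground family $\Phi$.

The members of $\widetilde F$ lie in $\overline{\operatorname{Ran}\widetilde\gamma}\subset\operatorname{Ran}J$. We may therefore choose the family $U$ representing $Q\gamma Q$ so that $\widetilde F=JU$. Hypotheses (a) and (b) of Lemma 3 then follow from Lemma 5, and (c) holds because $J$ is an isometry. By Lemmas 4 and 3,
$$E_c+c^{-3}\ge\mathcal E_c(U)=\mathcal E(\widetilde F)+c^{-2}B(\Phi)+o(c^{-2})\ge E^{\rm HF}+c^{-2}B(\Phi)+o(c^{-2}).$$

Apply this to a sequence realizing the lower limit of $c^2(E_c-E^{\rm HF})$. With (8), we obtain
$$B(\Phi)\le\liminf_{c\to\infty}c^2(E_c-E^{\rm HF})\le\limsup_{c\to\infty}c^2(E_c-E^{\rm HF})\le\inf_{\mathcal G}B .$$
So the infimum is attained and the expansion holds.

It remains to show that $E_c$ is bounded on bounded intervals of $c\ge4(q+z)$. The state $0$ is admissible, so $E_c\le0$. By (3), $\|D_\gamma u\|\ge(c-\kappa)\|\nabla u\|\ge q\|\nabla u\|$, and hence $|D_\gamma|\ge q|p|$. Also $\operatorname{Tr}W_\gamma\gamma\le2q\operatorname{Tr}|p|\gamma$. So every admissible state satisfies
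$$\mathcal E_c(\gamma)=\operatorname{Tr}(|D_\gamma|-c^2)\gamma-\tfrac12\operatorname{Tr}W_\gamma\gamma\ge-qc^2 .\qquad∎$$

## 6. Equality of the two ground-state energies

We use the following existence theorem.

**Theorem** (Séré [11, Theorem 1.2]). *If $q\le z$ and $c$ is large, then $E_c$ is attained. Every minimizer $\gamma$ has trace $q$ and satisfies*
$$\mathbf 1_{(0,\nu)}(D_\gamma)\le\gamma\le\mathbf 1_{(0,\nu]}(D_\gamma)\quad\text{for some }\nu\in(0,c^2].\tag{14}$$

**Proof of Theorem 2.** Take any sequence $c\to\infty$ and minimizers $\gamma=\gamma_c$. It suffices to prove the first assertion along a subsequence. By (14), $\gamma=Q\gamma Q$. The proof of Theorem 1 therefore gives a subsequence along which $\gamma=\gamma_U$ and $U\to\Phi$ in $H^1$, for some ground family $\Phi$.

Using (HF3), fix $b$ with $\max_j\lambda_j<b<\lambda_+\le0$, and set
$$\Pi=\mathbf 1_{(0,\,c^2+b]}(D_\gamma)\le Q .$$
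By (9) and the spectral theorem, $(1-\Pi)\psi_j\to0$ for the $q$ orthonormal spinors $\psi_j$. So $\operatorname{rank}\Pi\ge q$ for large $c$.

If $\operatorname{rank}\Pi>q$, there is a unit vector $u=(f,g)\in\operatorname{Ran}\Pi$ with $f\perp\varphi_1,\dots,\varphi_q$. By (6), Lemma 5, (3) and (4),
$$b\ge\langle u,(D_\gamma-c^2)u\rangle=\langle f,h_\Phi f\rangle+o(1)\ge\lambda_++o(1).$$
This is impossible for large $c$. Hence $\operatorname{Tr}\Pi=q=\operatorname{Tr}\gamma$. By (14), either $\gamma\le\Pi$ or $\gamma\ge\Pi$, so $\gamma=\Pi$.

Thus, for large $c$, a minimizer yields a solution of the DF equations with eigenvalues in $(0,c^2)$, and $e_c\le E_c$. Conversely, every such solution defines an admissible state, so $E_c\le e_c$. ∎

## 7. The Breit–Pauli form of the coefficient

The usual physical form of $B$ (compare [10, Proposition 3.15]) also holds for point nuclei. Let $v$ be the Coulomb potential of a finite signed measure, and put
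$$R[v]=\tfrac18(\Delta v)+\tfrac14\,\sigma\cdot(\nabla v\times p).$$
For test functions $f$, the Pauli matrix relations and integration by parts give
$$\langle Lf,vLf\rangle-\operatorname{Re}\langle p^2f,vf\rangle=4\langle f,R[v]f\rangle .\tag{15}$$
Both sides are continuous on $H^2$, by Hardy's inequality and the embedding of $H^2$ into the bounded continuous functions. So (15) holds on $H^2$.

Let $w=|x-y|^{-1}$ and $\chi_{jk}=2^{-1/2}(\varphi_j\otimes\varphi_k-\varphi_k\otimes\varphi_j)$. Expanding the products gives
$$I(\Phi,L\Phi)=\sum_{j,k}\langle L_x\chi_{jk},wL_x\chi_{jk}\rangle,\qquad\langle p^2\Phi,W_\Phi\Phi\rangle=\sum_{j,k}\langle p_x^2\chi_{jk},w\chi_{jk}\rangle .$$
Insert $\sum_j\lambda_j\|L\varphi_j\|^2=\operatorname{Re}\langle p^2\Phi,h_\Phi\Phi\rangle$ into (1) and apply (15). The result is
$$B(\Phi)=-\tfrac18\|p^2\Phi\|^2+\langle\Phi,R[-V]\Phi\rangle+\sum_{j,k}\langle\chi_{jk},R_x[w]\chi_{jk}\rangle .$$
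The first term is the mass–velocity term. The two parts of $R$ give the Darwin and spin–orbit terms. (The spin–orbit coefficient printed in [10, Proposition 3.15] is half of this standard value. Formula (1) is unaffected.)

As a check, take $q=1$ and $V=z/|x|$. Then $|L\varphi|=z|\varphi|$, $\lambda=-z^2/2$ and $\langle\varphi,V\varphi\rangle=z^2$, so (1) gives $B=-z^4/8$. This agrees with the expansion of the exact Dirac energy $c^2\sqrt{1-z^2/c^2}-c^2$.

## Appendix. The classical Hartree–Fock facts

These are the standard arguments of [1, 6, 7, 8].

**Proof of (HF1).** Let $\gamma\in\mathcal G$ and $h=h_\gamma$. The local potentials in $h$ are $p^2$-compact and the exchange term is Hilbert–Schmidt. So $h$ has domain $H^2$ and essential spectrum $[0,\infty)$. The HF states form a convex set, so $\gamma$ minimizes $\gamma'\mapsto\operatorname{Tr}h\gamma'$ on it. Hence
$$\mathbf 1_{(-\infty,\nu)}(h)\le\gamma\le\mathbf 1_{(-\infty,\nu]}(h)$$
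for some $\nu\le0$, with $\nu=0$ if $\operatorname{Tr}\gamma<q$. In particular, $\gamma$ commutes with $h$.

Suppose $\operatorname{Tr}\gamma<q\le z$. For $f\in C_c^\infty$ put $f_r=r^{-3/2}f(\cdot/r)$. Dropping the nonpositive exchange term gives
$$r\langle f_r,hf_r\rangle\le(\operatorname{Tr}\gamma-z)\int\frac{|f|^2}{|x|}+o(1)\qquad(r\to\infty),$$
uniformly for unit vectors $f$ in a finite-dimensional space. So $\mathbf 1_{(-\infty,0)}(h)\le\gamma$ has infinite rank, which is impossible. Thus $\operatorname{Tr}\gamma=q$.

Next, there is no orthonormal pair $f,f'\in\ker(h-\nu)$ with $\gamma f=nf$, $\gamma f'=n'f'$, $n>0$ and $n'<1$. Otherwise, for small $t>0$, the HF state $\gamma+t(|f'\rangle\langle f'|-|f\rangle\langle f|)$ would have energy
$$E^{\rm HF}-\frac{t^2}2\iint\frac{|f(x)\otimes f'(y)-f'(x)\otimes f(y)|^2}{|x-y|}\,dx\,dy<E^{\rm HF}.$$
So $\gamma$ has at most one eigenvalue in $(0,1)$, counted with multiplicity. It therefore has finite rank, which proves (HF1). If $q$ is an integer, $\gamma$ is a projection.

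**Proof of (HF3).** The state $\gamma-|\varphi_j\rangle\langle\varphi_j|$ has energy $E^{\rm HF}-\lambda_j$. Its trace is less than $q$, so it is not a minimizer, and $\lambda_j<0$. We know that $\max_j\lambda_j\le\nu\le\lambda_+\le0$. If $\max_j\lambda_j=\lambda_+$, then $\nu<0$ is an eigenvalue of $h$ on both $\operatorname{Ran}\gamma$ and $\ker\gamma$. This gives a pair of the kind just excluded.

**Proof of (HF2).** Let $S$ exchange the two particles. Then
$$\operatorname{Tr}W_\gamma\gamma=\operatorname{Tr}\big[|x-y|^{-1}(1-S)\,\gamma\otimes\gamma\big],\qquad|x-y|^{-1}(1-S)\ge0 .$$
By this and Hardy's inequality, a minimizing sequence $\gamma_n$ has bounded kinetic energy.

Put $\Lambda=(1+p^2)^{1/2}$. Along a subsequence, $\Lambda\gamma_n\Lambda\to\Lambda\gamma\Lambda$ weak-$*$ in the trace class, where $\gamma$ is an HF state. The nuclear term converges because $\Lambda^{-1}V\Lambda^{-1}$ is compact. The kinetic and interaction terms are lower semicontinuous, by Fatou's lemma for traces. So $\gamma\in\mathcal G$ and $\operatorname{Tr}\gamma=q$.

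Let $\Pi$ be the finite-rank projection onto $\operatorname{Ran}\gamma$. Then $\Pi\gamma_n\Pi\to\gamma$ and $\operatorname{Tr}(1-\Pi)\gamma_n\to0$. Hence $\gamma_n\to\gamma$ and $\gamma_n^{1/2}\to\gamma^{1/2}$ in operator norm.

Complete the vectors $\varphi_j/\|\varphi_j\|$ to an orthonormal basis $(\eta_j)$, and set $F_n=(\gamma_n^{1/2}\eta_j)_j$, so that $\gamma_{F_n}=\gamma_n$. The families $F_n$ converge to $\Phi$ member by member, and $\|F_n\|^2\le q=\|\Phi\|^2$. So $F_n\to\Phi$ in $L^2$. By (C), the potential energies converge. Since the total energies converge, $\|\nabla F_n\|\to\|\nabla\Phi\|$, and therefore $F_n\to\Phi$ in $H^1$. ∎
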